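\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\co}{\mathcal O}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\av}{\mathrm{av}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Hypothesis (P)}
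\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Galois conjugation of height pairings and central derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of any even weight and trivial character. We show that having a simple zero at the center is invariant under Galois conjugation, both for $L(f,s)$ and for its convolutions with ring class characters. This is the order one case of a conjecture of Deligne and Gross for these $L$-functions. We deduce that the central derivative is nonzero for all but finitely many twists in an anticyclotomic family of sign $-1$, which extends the theorems of Cornut--Vatsal and Rohrlich from weight two to every weight.

These results take as an input the period theorem announced by OpenAI in December 2026. The asymptotic formula for Galois averages of central derivatives that we prove along the way is unconditional.
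\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Formulas of Gross--Zagier type equate central derivatives of $L$-functions with arithmetic intersection numbers. The theorem of Andreatta, Goren, Howard, and Madapusi Pera \cite{AGHM} is such a formula, and in dimension one it concerns heights of Heegner points. In that case the formula has strong consequences for the $L$-function, because the N\'eron--Tate pairing is positive definite.

For forms of higher weight, Heegner points give way to CM cycles of higher codimension. Positivity is then a conjecture of Beilinson and Gillet--Soul\'e \cite{GS2}, and the consequences have remained open. Our purpose is to obtain two of them by using transcendence where positivity is lacking.

\subsection{The $L$-functions}

Let $f$ be a normalized newform of weight $2r$ on $\Gamma_0(N)$. For $\sigma\in\Gal(\Qb/\Q)$, let $f^\sigma$ be the conjugate newform. Deligne and Gross \cite[Conjecture 2.7]{De} predict that $\ord_{s=r}L(f^\sigma,s)$ is independent of $\sigma$. Shimura \cite{Sh} proved this when one of the orders is zero.

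Let $\kk$ be a quadratic imaginary field, with discriminant $D$ and quadratic character $\eta$. We say that $(f,\kk)$ satisfies the \emph{Heegner hypothesis} if every prime dividing $N$ splits in $\kk$. A \emph{ring class character} of conductor $c$ is a primitive character $\chi$ of $\Pic(\co_c)$, where $\co_c=\Z+c\co_\kk$. Write $L(f,\chi,s)$ for the Rankin--Selberg convolution of $f$ with the theta series of $\chi$. Under the Heegner hypothesis its sign is $-1$, so it vanishes at $s=r$.

A Hecke character $\psi$ of $\kk$ of infinity type $(2r-1,0)$ is \emph{self-dual} if $\psi(x\co_\kk)=\eta(x)x^{2r-1}$ for all positive integers $x$ prime to $D$ and to the conductor. Then $L(\psi,s)$ is the $L$-function of a CM newform $\theta_\psi$ of weight $2r$ and trivial character. Each twist $\psi\chi$ is again self-dual.

\subsection{Periods}

By a \emph{motive} we mean a Nori motive over $\Qb\subset\C$ with rational coefficients \cite{HM}. The ones we use are subquotients of sums of relative cohomology groups $H^i(X,Y)(j)$. A motive $H$ has a mixed Hodge structure $H_\Be$, with Mumford--Tate group $\MT(H)$, and a de Rham realization $H_\dR$ over $\Qb$. Let $P(H)\subset\C$ be the field generated over $\Qb$ by the entries of its period matrix.

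\begin{hypothesis}
Every motive $H$ satisfies $\mathrm{trdeg}_{\Qb}\,P(H)=\dim\MT(H)$.
\end{hypothesis}

This form of Grothendieck's period conjecture was announced as a theorem by OpenAI \cite{OA}, together with a formalization in Lean. We take its formulation from Xiang \cite[\S4.2]{Xi}. We have not verified that work, and so we name (P) in every statement that depends on it.

\subsection{The main results}

Our first result is proved in \S\ref{ss:conj}.

\begin{bigtheorem}\label{A}
Assume {\rm (P)}. For every newform $f$ of weight $2r$ on $\Gamma_0(N)$ and every $\sigma\in\Gal(\Qb/\Q)$,
\[
\ord_{s=r}L(f,s)=1\iff \ord_{s=r}L(f^\sigma,s)=1 .
\]
If $(f,\kk)$ satisfies the Heegner hypothesis and $\chi$ is a ring class character, then also
\[
L'(f,\chi,r)\neq0\iff L'(f^\sigma,\chi^\sigma,r)\ne0 .
\]
\end{bigtheorem}

Now fix a finite set $S$ of primes not dividing $ND$, where in the case of a Hecke character $N$ is the level of $\theta_\psi$. Let $\mathcal X_S$ be the set of ring class characters whose conductor has all its prime factors in $S$.

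\begin{bigtheorem}\label{B}
Assume {\rm (P)}.
\begin{enumerate}
\item If $(f,\kk)$ satisfies the Heegner hypothesis, then $L'(f,\chi,r)\ne0$ for all but finitely many $\chi\in\mathcal X_S$.
\item If $\psi$ is self-dual, then $L'(\psi\chi,r)\neq0$ for all but finitely many of the $\chi\in\mathcal X_S$ for which $\psi\chi$ has sign $-1$.
\end{enumerate}
\end{bigtheorem}

Part (i) is the analytic form of Mazur's conjecture in weight $2r$. It says that, over the ring class fields $\kk_c$ with $c$ supported on $S$,
\[
\ord_{s=r}L(f/\kk_c,s)=[\kk_c:\kk]+O(1).
\]
Theorem \ref{B} follows from Theorem \ref{A} and the next estimate, which does not use (P). Its precise form is Theorem \ref{thm:average}.

\begin{bigtheorem}\label{C}
In either situation of Theorem \ref{B}, average the central derivative over the conjugates of $\chi$ over the coefficient field of $f$ or $\psi$. If the conductor $c$ of $\chi\in\mathcal X_S$ is large, this average lies between two positive constant multiples of $\log c$.
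\end{bigtheorem}

\begin{remark}\label{rem:two}
For $r=1$, Theorem \ref{A} holds without (P), by \cite{GZ}, \cite{YZZ} and the positivity of the N\'eron--Tate height. Hence so does Theorem \ref{B}. In that weight, part (i) for a single prime is due to Cornut \cite{Co} and Vatsal \cite{Va} (see also \cite{CV}), and part (ii) goes back to Rohrlich \cite{Ro}.
\end{remark}

\begin{remark}
For $r>1$ the $p$-adic Abel--Jacobi classes of CM cycles are known to be generically nonzero in anticyclotomic towers. Castella and Hsieh \cite{CH} deduce, under their hypotheses, that almost all of the twisted Selmer groups have rank one. This does not imply the nonvanishing of a complex derivative, since the height pairing is not known to be nondegenerate. Theorem \ref{B} supplies the matching analytic rank, and thus gives the rank part of the Bloch--Kato conjecture for almost all of those twists.
\end{remark}

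\begin{remark}
We do not prove the positivity conjecture itself. In particular, we obtain no information on the sign of an individual derivative.
\end{remark}

The paper is organized as follows.

In \S\ref{s:periods} we deduce from (P) that Beilinson--Bloch heights which are linearly independent over $\Q$ are algebraically independent. The interpretation of heights as periods is due to Hain \cite{Ha} and Scholl \cite{Sc}, and the idea that the period conjecture should govern such real periods is familiar; see \cite{Br}. What we need is a statement with no assumption on Abel--Jacobi classes. We get it by showing that the vector of heights itself lies in the weight $-2$ part of a Mumford--Tate group.

In \S\ref{s:CM} we combine this with the height formulas of Zhang \cite{Zh} and Qiu \cite{Qi} to prove Theorem \ref{A}.

In \S\ref{s:averages} we prove Theorems \ref{C} and \ref{B}. Averaging over a Galois orbit is Rohrlich's method \cite{Ro}. Related averages of Rankin--Selberg derivatives were studied by Templier \cite{Te} and Van Order \cite{VO}. The difficulty is a sum of Hecke eigenvalues over the values of a binary form of large discriminant, for which Deligne's bound is not enough. We use no cancellation in that sum. Instead we use the fact, going back to \cite{EMS}, that the eigenvalues are on average much smaller than the divisor function.

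\section{Biextensions and their periods}\label{s:periods}

\subsection{Biextensions}

Identify the complex realization of $\Q(1)$ with $\C$, so that its Betti line is $2\pi i\Q$ and its de Rham line is $\Qb$. For any motive $H$, let $\iota$ be the complex conjugation of $H_\C=H_\Be\otimes\C$. On $\Q(1)$ it is $z\mapsto-\bar z$.

Let $\overline H$ be the base change of $H$ along complex conjugation of $\Qb$. There is a conjugate-linear bijection $H_\C\to\overline H_\C$ respecting the Betti structures, the de Rham structures, and both filtrations. Thus $P(\overline H)=\overline{P(H)}$.

A \emph{biextension} is a motive $B$ with weights in $\{0,-1,-2\}$, together with isomorphisms $\mathrm{gr}^W_0B\simeq\Q(0)$ and $W_{-2}B\simeq\Q(1)$. Its \emph{truncation} is
\[
B^\flat=W_{-1}B\oplus B/W_{-2}B .
\]
Choose $\omega\in F^0B_\dR$ lifting $1\in\Q(0)$. Choose a $\Q$-linear retraction of $B_\Be$ onto $W_{-2}B_\Be$, and extend it to a $\C$-linear map $\phi:B_\C\to\C$. The \emph{corner period} attached to these choices is $b(B)=\phi(\omega)$. Using bases adapted to the weight filtration, we see that
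\begin{equation}\label{eq:corner}
P(B)=P(B^\flat)\big(b(B)\big).
\end{equation}

Let $\omega_1,\dots,\omega_g$ be a $\Qb$-basis of $F^0W_{-1}B_\dR$. The images of the $\omega_j$ and the $\iota\omega_j$ form a basis of $\mathrm{gr}^W_{-1}B_\C$. As $\iota$ negates $\iota\omega-\omega$, there are unique $x_j\in\C$ with
\begin{equation}\label{eq:x}
\iota\omega-\omega\equiv\sum_j\big(x_j\omega_j-\bar x_j\,\iota\omega_j\big)\pmod{W_{-2}B_\C}.
\end{equation}
Then $e=\omega+\sum_jx_j\omega_j$ is the unique lift of $1$ to $F^0B_\C$ that is real modulo $W_{-2}$. The \emph{height} of $B$ is the real number defined by
\begin{equation}\label{eq:height}
e-\iota e=2\,\hgt(B)\in W_{-2}B_\C=\C .
\end{equation}
Applying $\phi$, which commutes with $\iota$, gives $\hgt(B)=\mathrm{Re}\,\phi(e)$.

\begin{lemma}\label{lem:re}
We have $\hgt(B)-\mathrm{Re}\,b(B)\in P\big(B^\flat\oplus\overline B{}^\flat\big)$.
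\end{lemma}

\begin{proof}
The difference is $\mathrm{Re}\sum_jx_j\phi(\omega_j)$. Each $\phi(\omega_j)$ lies in $P(W_{-1}B)$. Written in a Betti basis, \eqref{eq:x} is a nonsingular linear system for the $x_j$ and $\bar x_j$ whose coefficients lie in the field generated by $P(B/W_{-2}B)$ and its conjugate.
\end{proof}

The motive $\overline B$ is a biextension, with the identifications that preserve the de Rham generators. It has height $\hgt(B)$ and corner period $\overline{b(B)}$.

Given biextensions $B_1,\dots,B_m$ and $a_1,\dots,a_m\in\Q$, define a biextension $\sum a_jB_j$ as follows. Pull back $\bigoplus B_j$ along the diagonal $\Q(0)\to\Q(0)^m$, and push out along $(a_j):\Q(1)^m\to\Q(1)$. The vectors $\omega$ and $e$ may be formed componentwise, and $\phi$ may be taken to be $\sum a_j\phi_j$. Hence
\[
b\Big(\sum a_jB_j\Big)=\sum a_jb(B_j),\qquad \hgt\Big(\sum a_jB_j\Big)=\sum a_j\hgt(B_j).
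\]
The heights of all biextensions therefore form a $\Q$-subspace $\mathcal H\subset\R$. The Kummer motive of a prime $p$ has height $\pm\log p$, so $\log p\in\mathcal H$.

\subsection{Independence of heights}

\begin{lemma}\label{lem:MT}
Let $B_1,\dots,B_n$ be biextensions whose heights are linearly independent over $\Q$. Let $H'$ be a finite direct sum of truncations of biextensions, including all the $B_i^\flat$, and set $H=H'\oplus B_1\oplus\dots\oplus B_n$. Then
\[
\dim\MT(H)=\dim\MT(H')+n .
\]
\end{lemma}

\begin{proof}
Let $U$ be the kernel of the surjection $\MT(H)\to\MT(H')$. It acts trivially on $W_{-1}B_i$ and on $B_i/W_{-2}B_i$. So $u\mapsto u-1$ embeds $U$ as a $\Q$-subgroup of the vector group attached to $\mathrm{Hom}(\Q,2\pi i\Q)^n$. In particular, $U(\C)$ is a subspace of $\C^n$ cut out by linear forms with rational coefficients.

Let $I^{p,q}$ be Deligne's bigrading of $H_\C$, and let $w$ act on $I^{p,q}$ by $2^{p+q}$. The bigrading is functorial and compatible with tensor products, so $w\in\MT(H)(\C)$. Its complex conjugate $\bar w=\iota w\iota$ lies in the same group. Recall that $\iota I^{p,q}\equiv I^{q,p}$ modulo $W_{p+q-2}$. As $H'$ is a sum of structures with at most two adjacent weights, $w$ and $\bar w$ agree on $H'_\C$. Therefore $\bar w^{-1}w\in U(\C)$.

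We compute this element on $B_i$. The lift of $1$ in $I^{0,0}$ lies in $F^0$ and is real modulo $W_{-2}$, so it is $e$. Thus $w$ fixes $e$. The operator $\bar w^{-1}$ fixes $\iota e$ and multiplies $W_{-2}$ by $4$. By \eqref{eq:height},
\[
\bar w^{-1}w(e)=\iota e+8\,\hgt(B_i)=e+6\,\hgt(B_i).
\]
So $U(\C)$ contains $(\hgt(B_1),\dots,\hgt(B_n))$. No nonzero rational linear form vanishes on this vector, and hence $U(\C)=\C^n$.
\end{proof}

\begin{theorem}\label{thm:indep}
Assume {\rm (P)}. If $h_1,\dots,h_n\in\mathcal H$ are linearly independent over $\Q$, then they are algebraically independent over $\Qb$.
\end{theorem}

\begin{proof}
Choose biextensions $B_i$ of height $h_i$, and put $C_i=\frac12B_i+\frac12\overline B_i$. Then $\hgt(C_i)=h_i$ and $b(C_i)=\mathrm{Re}\,b(B_i)$. Set
\[
H'=\bigoplus_i\big(B_i^\flat\oplus\overline B{}_i^\flat\oplus C_i^\flat\big),\qquad H=H'\oplus\bigoplus_iC_i .
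\]
By Lemma \ref{lem:MT} and (P), the extension $P(H)/P(H')$ has transcendence degree $n$. By \eqref{eq:corner} it is generated by the $b(C_i)$. By Lemma \ref{lem:re} it is therefore generated by $h_1,\dots,h_n$.
\end{proof}

If $V$ is a $\Q$-vector space, we let $\sigma\in\Gal(\Qb/\Q)$ act on $V\otimes\Qb$ through the coefficients, and write $x\mapsto x^\sigma$ for this action.

\begin{corollary}\label{cor:conj}
Assume {\rm (P)}. Let $\langle\cdot,\cdot\rangle:V\times V\to\mathcal H$ be $\Q$-bilinear, and extend it to a $\Qb$-bilinear pairing on $V\otimes\Qb$ with values in $\C$. Then $\langle x,y\rangle=0$ if and only if $\langle x^\sigma,y^\sigma\rangle=0$.
\end{corollary}

\begin{proof}
The pairing factors through a $\sigma$-equivariant pairing with values in $\mathcal H\otimes\Qb$. The map $\mathcal H\otimes\Qb\to\C$ is injective by Theorem \ref{thm:indep}.
\end{proof}

\subsection{Arithmetic intersections}

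Let $\mathcal X$ be a regular, flat, projective scheme over the integers of a number field $F$, and let $X$ be its generic fiber. We use the arithmetic Chow groups of \cite{GS}.

\begin{proposition}\label{prop:global}
Suppose $p+q=\dim\mathcal X$. If $x\in\widehat{\CH}{}^p(\mathcal X)_\Q$ and $y\in\widehat{\CH}{}^q(\mathcal X)_\Q$ have zero curvature, then $\widehat{\deg}(x\cdot y)\in\mathcal H$.
\end{proposition}

\begin{proof}
Clear denominators. By the moving lemma on $X$, we may represent $x$ and $y$ by pairs $(\mathcal Z,g_Z)$ and $(\mathcal W,g_W)$ whose generic fibers $Z$ and $W$ have disjoint supports. Since the curvature of $x$ is zero,
\[
\widehat{\deg}(x\cdot y)=\sum_\ell a_\ell\log\ell+\frac12\sum_{v:F\to\C}\int_{W_v(\C)}g_Z ,
\]
where the first sum runs over finitely many primes and $a_\ell\in\Q$. This first sum lies in $\mathcal H$.

The cycles $Z_v$ and $W_v$ are homologically trivial. They therefore determine a biextension $B_v$, a subquotient of $H^{2p-1}(X_v\smallsetminus|Z_v|,|W_v|)(p)$. Again because the curvature is zero, the integral at $v$ is the archimedean height pairing of $Z_v$ and $W_v$. By \cite[\S3.3]{Ha} it equals $\hgt(B_v)$ up to a rational normalizing factor, and so it lies in $\mathcal H$.
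\end{proof}

\section{CM cycles on Kuga--Sato varieties}\label{s:CM}

In view of Remark \ref{rem:two}, we assume in this section that $r\geq2$.

\subsection{The height formula}

We recall the constructions of \cite{Zh} and \cite[\S2]{Qi}. Let $M$ be a product of two coprime integers, each at least $3$. Let $W_M\to X(M)$ be the Kuga--Sato variety of dimension $2r-1$ over the modular curve of full level $M$.

Suppose that $z\in X(M)(\Qb)$ classifies an elliptic curve $E_z$ with CM by an order in $\kk$, normalized by the action on the Lie algebra. The quasi-endomorphism $\sqrt D$ defines a divisor class on $E_z\times E_z$. Applying the Scholl projector to its $(r-1)$-fold external power gives a homologically trivial cycle of codimension $r$ on $W_M$, supported over $z$. Let
\[
\mathcal C_M\subset\CH^r(W_{M,\Qb})_\Q
\]
be the $\Q$-span of these cycles. The references rescale each cycle by a nonzero real constant, which does not affect what follows.

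The group $\Gal(\kk^{\mathrm{ab}}/\kk)$ acts on $\mathcal C_M$ with open stabilizers. The Hecke correspondences $T_\ell$, for primes $\ell\nmid M$, act $\Q$-linearly and commute with it. This action on cycles is distinct from the action $x\mapsto x^\sigma$ on coefficients.

There is a height pairing on $\mathcal C_M$. Up to a rational normalizing factor, it is the arithmetic intersection number of admissible lifts on a regular projective model of $W_M$, or of an alteration of it. Admissible lifts have zero curvature. Their vertical parts solve linear equations with rational coefficients, and so may be taken rational. Proposition \ref{prop:global} therefore shows that the pairing has the form
\begin{equation}\label{eq:pairing}
\langle\cdot,\cdot\rangle:\mathcal C_M\times\mathcal C_M\to\mathcal H .
\end{equation}

View a ring class character $\chi$ as a character of $\Gal(\kk^{\mathrm{ab}}/\kk)$, and let $\mathcal C_M(\chi)\subset\mathcal C_M\otimes\Qb$ be its eigenspace. Let $\overline{\mathcal C}_M(\chi)$ be the quotient of $\mathcal C_M(\chi)\otimes_{\Qb}\C$ by the vectors orthogonal to $\mathcal C_M$.

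We need only the following qualitative form of the modularity theorem and the height formula for CM cycles. For class group characters the formula is due to Zhang \cite{Zh}. The general case is in \cite[\S\S2.3--2.4]{Qi}.

\begin{theorem}[Zhang, Qiu]\label{thm:ZQ}
Let $\chi$ be a ring class character.
\begin{enumerate}
\item The $T_\ell$ with $\ell\nmid M$ act semisimply on $\overline{\mathcal C}_M(\chi)$. Each system of eigenvalues is that of a newform of weight $2r$, trivial character, and level dividing $M^2$.
\item If $(f,\kk)$ satisfies the Heegner hypothesis, then the eigenvalues of $f$ occur in $\overline{\mathcal C}_M(\chi)$ for some $M$ if and only if $L'(f,\chi,r)\ne0$.
\end{enumerate}
\end{theorem}

In (ii), the Heegner hypothesis ensures that the local toric functionals appearing in the height formula are nonzero at every finite prime.

\subsection{Conjugation of derivatives}\label{ss:conj}

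\begin{proof}[Proof of Theorem \ref{A}]
We begin with the second assertion. Suppose $L'(f,\chi,r)\neq0$, and choose $M$ as in Theorem \ref{thm:ZQ}(ii). The newforms of weight $2r$, trivial character, and level dividing $M^2$ form a finite set that is stable under conjugation. By strong multiplicity one, some polynomial $t$ in the $T_\ell$, with coefficients in $\Qb$, has eigenvalue $1$ on $f$ and $0$ on the other members of this set. The polynomial $t^\sigma$ has the same property for $f^\sigma$.

The operator $t$ is nonzero on $\overline{\mathcal C}_M(\chi)$. So there are $x\in\mathcal C_M(\chi)$ and $y\in\mathcal C_M$ with $\langle tx,y\rangle\neq0$. Corollary \ref{cor:conj}, applied to \eqref{eq:pairing}, gives
\[
\langle t^\sigma x^\sigma,y\rangle\neq0 .
\]
As $x^\sigma\in\mathcal C_M(\chi^\sigma)$, the operator $t^\sigma$ is nonzero on $\overline{\mathcal C}_M(\chi^\sigma)$. By part (i) of Theorem \ref{thm:ZQ} the eigenvalues of $f^\sigma$ occur there, and by part (ii) we have $L'(f^\sigma,\chi^\sigma,r)\ne0$. Replacing $\sigma$ by its inverse gives the converse.

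Now suppose that $L(f,s)$ has a simple zero at $r$. Then $f$ has sign $-1$. So does $f^\sigma$, because the Fricke involution is defined over $\Q$. By \cite[Theorem B]{FH} there is a $\kk$ satisfying the Heegner hypothesis with $L(f\otimes\eta,r)\ne0$. For the trivial character $\bm1$, the function $L(f,\bm1,s)=L(f,s)L(f\otimes\eta,s)$ then has a simple zero at $r$. By what we have just proved, so does
\[
L(f^\sigma,\bm1,s)=L(f^\sigma,s)L(f^\sigma\otimes\eta,s).
\]
The first factor vanishes at $r$, so its zero is simple.
\end{proof}

\section{Averages over Galois orbits}\label{s:averages}

Fix either $f$ or $\psi$ as in Theorem \ref{B}, and call these cases (i) and (ii). Let $E$ be the number field generated by the coefficients of $f$ or the values of $\psi$. Throughout, $\chi\in\mathcal X_S$ has large conductor $c$, and in case (ii) the sign of $\psi\chi$ is $-1$. Implied constants may depend on $f$ or $\psi$, on $\kk$, and on $S$. We write $\tau$ for the divisor function. Hypothesis (P) is not used until the final proof.

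\subsection{The approximate functional equation}

Let $L(s,\chi)$ be the relevant $L$-function, shifted so that its center is $1/2$. A superscript $(m)$ on an $L$-function means that the Euler factors at primes dividing $m$ are omitted. All sums over ideals $\fa\subset\co_\kk$ are restricted to ideals prime to $c$.

In case (i), write the $n$th coefficient of $f$ as $\lambda(n)n^{r-1/2}$. Then $\lambda(n)$ is real and $|\lambda(n)|\le\tau(n)$. Set
\[
\beta(\fa)=\lambda(\Nm\fa),\qquad R(s)=L^{(Nc)}(1+2s,\eta),\qquad X=\frac{N|D|c^2}{4\pi^2},\qquad \nu=2 .
\]
In case (ii), set
\[
\beta(\fa)=\psi(\fa)\Nm\fa^{1/2-r},\qquad R(s)=1,\qquad X=\frac{c\sqrt N}{2\pi},\qquad \nu=1 .
\]
In both cases
\[
L(\tfrac12+s,\chi)=R(s)\sum_\fa\chi(\fa)\beta(\fa)\Nm\fa^{-1/2-s}.
\]
Put $G(s)=\Gamma(r+s)^\nu/\Gamma(r)^\nu$. The function $X^sG(s)L(\frac12+s,\chi)$ is entire and odd. Integrating it against $s^{-2}$ and reflecting the contour gives
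\begin{equation}\label{eq:afe}
L'(\tfrac12,\chi)=2\sum_\fa\frac{\chi(\fa)\beta(\fa)}{\sqrt{\Nm\fa}}\,W\Big(\frac{\Nm\fa}X\Big),\qquad W(y)=\frac1{2\pi i}\int_{(2)}R(s)G(s)y^{-s}\frac{ds}{s^2}.
\end{equation}
Moving the line of integration to $\mathrm{Re}(s)=A$ shows that
\begin{equation}\label{eq:W}
W(y)\ll_Ay^{-A}\quad\text{for every }A>0 .
\end{equation}

Formula \eqref{eq:afe} also holds for $\chi^\sigma$ with $\sigma\in\Gal(\Qb/E)$, with the same $X$ and $W$. In case (ii) this is because $\theta_{\psi\chi^\sigma}$ is conjugate to $\theta_{\psi\chi}$, and so has the same sign. Let $L'_\av(\chi)$ and $\chi_\av(\fa)$ be the averages over such $\sigma$ of $L'(\frac12,\chi^\sigma)$ and $\chi^\sigma(\fa)$.

\begin{lemma}\label{lem:support}
There is an integer $m\geq1$, independent of $\chi$, such that $\chi_\av$ is supported on a subgroup of $\Pic(\co_c)$ of order dividing $m$.
\end{lemma}

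\begin{proof}
The class number formula gives $\#\Pic(\co_c)\ll c$, and shows that its prime factors lie in a fixed finite set.

Choose $m_0$ with $E\cap\Q^{\mathrm{ab}}\subset\Q(\mu_{m_0})$. Let $\zeta$ be a root of unity whose order is exactly divisible by $p^j$, with $j>\max(1,\ord_p m_0)$. Then $\Gal(\Qb/E)$ contains an element multiplying $\zeta$ by a primitive $p$th root of unity and fixing $\mu_p$. So the conjugates of $\zeta$ over $E$ sum to zero. It follows that $\chi_\av$ is supported on $\ker(\chi^{m_1})$ for a fixed $m_1$. It remains to bound $\#\ker\chi$.

For $p\in S$ put $U_n=(1+p^n\co_{\kk,p})\Z_p^\times/\Z_p^\times$. The logarithm identifies $U_2$ with $\Z_p$, and $U_n$ with $p^{n-2}\Z_p$ for $n\geq2$. If $p^n\,\|\,c$ with $n\ge3$, then $\chi$ is nontrivial on $U_{n-1}$, so its order is divisible by $p^{n-2}$. Hence $\chi$ has order $\gg c$, and its kernel has bounded order.
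\end{proof}

\subsection{Values of binary forms}

Let $Q(x,y)=ax^2+bxy+ey^2$ be a reduced, primitive, positive definite form of discriminant $Dc^2$. Thus $a\le c\sqrt{|D|/3}$. Let $\mathcal A(Y)$ be the multiset of values $Q(x,y)\le Y$ that are prime to $c$, where $\gcd(x,y)=1$ and $y\ne0$. Put
\[
Z=c^{1/5},\qquad\rho(q)=\prod_{\ell\mid q}(1+\eta(\ell)).
\]
All estimates below are uniform in $Q$.

\begin{lemma}\label{lem:count}
For every $Y>0$ there are $O(Y/c)$ pairs $(x,y)\in\Z^2$ with $y\ne0$ and $Q(x,y)\le Y$. If $Y\ge c^{3/2}$ and $q\le Z$, then
\[
\#\{n\in\mathcal A(Y):q\mid n\}\ll\frac{\rho(q)}q\cdot\frac Yc .
\]
\end{lemma}

\begin{proof}
We have $4aQ=(2ax+by)^2+|D|c^2y^2$. So $Q\le Y$ forces $|y|\le J=2\sqrt{aY/|D|}/c$, and for each $y$ it confines $x$ to an interval of length $I=2\sqrt{Y/a}$.

Let $\Lambda\subset\Z^2$ have index $q\le I$. Write $q=q_1q_2$, where $\Lambda$ meets the $x$-axis in $q_1\Z$ and projects onto $q_2\Z$ in the second coordinate. The number of our pairs in $\Lambda$ is at most
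\[
\frac{2J}{q_2}\Big(\frac I{q_1}+1\Big)\le\frac{4IJ}q\ll\frac Y{cq}.
\]
If there is any such pair, then $Y\ge|D|c^2/(4a)\geq 3a/4$, and so $I\geq1$. Taking $q=1$ proves the first claim.

If $Y\geq c^{3/2}$, then $I\gg c^{1/4}$, so $I\geq Z$. We may assume that $q$ is prime to $c$. At each $\ell\mid q$ the form $Q$ is then equivalent to a unit multiple of the norm form of $\co_{\kk,\ell}$. It therefore has at most $\rho(q)$ zeros in $\mathbb P^1(\Z/q\Z)$. Each zero determines a sublattice of index $q$, and these sublattices contain all coprime pairs with $q\mid Q(x,y)$.
\end{proof}

In case (i), define a multiplicative function $F$ by
\[
F(\ell)=\max(1,|\lambda(\ell)|),\qquad F(\ell^j)=j+1\quad(j\ge2).
\]
Then $|\lambda|\le F\le\tau$. Checking one prime at a time shows that
\begin{equation}\label{eq:square}
F(t^2n)\le\tau(t)\tau(t^2)F(n)\ll t^{1/2}F(n).
\end{equation}
The proof of the next lemma uses the splitting into small and large prime factors due to Erd\H os \cite{Er}, and a divisor inequality as in \cite{La}.

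\begin{lemma}\label{lem:sieve}
In case {\rm (i)}, if $c^{3/2}\le Y\le c^3$, then
\[
\sum_{n\in\mathcal A(Y)}F(n)\ll\frac Yc(\log c)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $T=Y/c$, $u=(\log\log Z)^2$ and $w=Z^{1/u}$. All sums over $n$ run through $\mathcal A(Y)$. Write $n=n_1n_2$, where the prime factors of $n_1$ are at most $w$ and those of $n_2$ exceed $w$.

An integer $k\le Z^{15}$ has at most $15$ prime factors exceeding $Z$, counted with multiplicity. Write the remaining part of $k$ as a product of as few factors $\le Z$ as possible. Any two of these have product exceeding $Z$, so there are at most $31$ of them. As $\tau$ is submultiplicative,
\[
\tau(k)^2\ll\sum_{q\mid k,\ q\le Z}\tau(q)^{62}.
\]
Apply this to $k=n$ and to $k=n_2$. Lemma \ref{lem:count} and Mertens' theorem give
\begin{equation}\label{eq:crude}
\sum_n\tau(n)^2\ll T(\log Z)^{O(1)},\qquad\sum_n\tau(n_2)^2\ll Tu^{O(1)}.
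\end{equation}

First consider the terms with $n_1>Z$. Such an $n$ has a divisor $q\in(Z/w,Z]$ whose prime factors are at most $w$. With $\theta=1/\log w$, Lemma \ref{lem:count} bounds the number of these terms by
\[
\ll T(Z/w)^{-\theta}\prod_{\ell\le w}\Big(1+2\sum_{j\geq1}\ell^{-j(1-\theta)}\Big)\ll T\exp(-u)(\log Z)^{O(1)}.
\]
By Cauchy--Schwarz and \eqref{eq:crude}, they contribute $O(T)$.

For the remaining terms write $F^2=1*h$. Since $F(\ell^j)$ is nondecreasing in $j$, we have $0\le h(\ell^j)\le(j+1)^2$. Since $\lambda(\ell)^2\le4$, we also have
\[
h(\ell)=\max(0,\lambda(\ell)^2-1)\le\tfrac34\lambda(\ell)^2 .
\]
The level of $f$ is prime to $D$, so $f\otimes\eta\neq f$. By Rankin--Selberg theory, $\sum\lambda(k)^2k^{-s}$ has a simple pole at $s=1$ and $\sum\eta(k)\lambda(k)^2k^{-s}$ is holomorphic there. Taking logarithms at $s=1+1/\log Z$ yields
\[
\sum_{\ell\le Z}\frac{(1+\eta(\ell))\lambda(\ell)^2}\ell\le\log\log Z+O(1).
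\]
Lemma \ref{lem:count} now gives
\[
\sum_{n:\ n_1\le Z}F(n_1)^2\ll T\sum_{q\le Z}\frac{h(q)\rho(q)}q\ll T(\log Z)^{3/4}.
\]
Finally, $F(n)\le F(n_1)\tau(n_2)$. By Cauchy--Schwarz and \eqref{eq:crude}, the terms with $n_1\le Z$ contribute $\ll T(\log Z)^{3/8}u^{O(1)}$, which suffices.
\end{proof}

Let $C\in\Pic(\co_c)$ be the class of $Q$. The ideals prime to $c$ in $C$ correspond to the pairs $\pm(x,y)$ with $Q(x,y)$ prime to $c$. The ideal $\fa(x,y)$ has norm $Q(x,y)$, and $\fa(tx,ty)=t\fa(x,y)$.

\begin{proposition}\label{prop:off}
In both cases
\[
\sum_{\substack{\fa=\fa(x,y)\\ y\ne0}}\frac{|\beta(\fa)|}{\sqrt{\Nm\fa}}\,\Big|W\Big(\frac{\Nm\fa}X\Big)\Big|\ll(\log c)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $Y$ run through the powers of $2$. In case (ii) we have $|\beta|\le1$ and $X\asymp c$, and $y\ne0$ forces $Q(x,y)\gg c$. By Lemma \ref{lem:count} and \eqref{eq:W}, the sum is
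\[
\ll\sum_{Y\gg c}\frac Yc\cdot Y^{-1/2}\cdot\frac XY\ll c^{-1/2}.
\]

In case (i) write $Q(x,y)=t^2n$, where $t=\gcd(x,y)$. By \eqref{eq:W},
\[
W(t^2n/X)\ll t^{-2/3}(n/X)^{-1/3}\min(1,X/n).
\]
Together with \eqref{eq:square}, this bounds the dependence on $t$ by $t^{-7/6}$, which is summable. As $X\asymp c^2$, the sum is
\[
\ll\sum_Y\Big(\frac YX\Big)^{1/6}\min\Big(1,\frac XY\Big)\cdot\frac cY\sum_{n\in\mathcal A(Y)}F(n).
\]
By Lemma \ref{lem:sieve}, the range $c^{3/2}\le Y\le c^3$ contributes $O((\log c)^{1/2})$. For the other $Y$, Lemma \ref{lem:count} gives $(c/Y)\sum F(n)\ll Y^{1/100}$, and their total contribution is $O(1)$.
\end{proof}

\subsection{The main result}

Call an ideal \emph{ambiguous} if $\fa=\bar\fa$. For such an ideal $\chi(\fa)=\pm1$, and so $\chi_\av(\fa)=\chi(\fa)$. Define
\[
\mathcal D_\chi(s)=R(s)\sum_{\fa=\bar\fa}\chi(\fa)\beta(\fa)\Nm\fa^{-1/2-s}.
\]

\begin{lemma}\label{lem:main}
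The function $\mathcal D_\chi$ is holomorphic and of polynomial growth on $\mathrm{Re}(s)\ge-1/8$, and $\mathcal D_\chi(0)>0$. Only finitely many such functions arise as $\chi$ varies in $\mathcal X_S$.
\end{lemma}

\begin{proof}
In case (ii), self-duality implies that the conductor of $\psi$ is stable under conjugation and divisible by every ramified prime. So only the ideals $x\co_\kk$ with $x$ prime to $Nc$ contribute, and $\mathcal D_\chi(s)=L^{(Nc)}(1+2s,\eta)$.

In case (i), a comparison of Euler factors gives
\begin{align*}
\mathcal D_\chi(s)={}&\frac{L^{(NDc)}(1+2s,\eta)\,L^{(NDc)}(1+2s,\mathrm{Sym}^2f)}{\zeta^{(NDc)}(2+4s)}\\
&\times\prod_{\ell\mid N}\Big(1-\frac{\lambda(\ell)^2}{\ell^{1+2s}}\Big)^{-1}\prod_{\ell\mid D}\Big(1-\frac{\chi(\mathfrak l)\lambda(\ell)}{\ell^{1/2+s}}+\frac1{\ell^{1+2s}}\Big)^{-1},
\end{align*}
where $\mathfrak l$ is the prime above $\ell$ and the symmetric square has center $1/2$. The two $L$-functions in the numerator are entire, of polynomial growth in vertical strips, and positive at $1$; see \cite{GJ} for the symmetric square. We have $|\lambda(\ell)|\le1$ for $\ell\mid N$ and $|\lambda(\ell)|\le2$ for $\ell\mid D$. So the finite products are holomorphic and bounded on the half-plane, and positive at $0$.

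In either case, $\mathcal D_\chi$ depends only on the set of primes dividing $c$ and on the signs $\chi(\mathfrak l)$.
\end{proof}

\begin{theorem}\label{thm:average}
We have
\[
L'_\av(\chi)=2\nu\,\mathcal D_\chi(0)\log c+O\big((\log c)^{1/2}\big),
\]
where $\mathcal D_\chi(0)$ lies in a fixed finite set of positive numbers.
\end{theorem}

\begin{proof}
Averaging \eqref{eq:afe} replaces $\chi$ by $\chi_\av$. The ambiguous ideals contribute
\[
\frac2{2\pi i}\int_{(2)}\mathcal D_\chi(s)G(s)X^s\frac{ds}{s^2}=2\mathcal D_\chi(0)\log X+O(1),
\]
as we see by moving the contour to $\mathrm{Re}(s)=-1/8$ and using Lemma \ref{lem:main}. Here $\log X=\nu\log c+O(1)$.

By Lemma \ref{lem:support}, the other ideals that contribute lie in at most $m$ classes. Fix one such class, with reduced form $Q$. The ideals $\fa(x,y)$ with $y\ne0$ contribute $O((\log c)^{1/2})$ by Proposition \ref{prop:off}.

There remain the ideals $x\fa_0$, where $\fa_0=\fa(1,0)$. These occur only if $a$ is prime to $c$ and $\fa_0$ is not ambiguous. The class of $\fa_0$ is killed by $m$, so $\fa_0^m=\alpha\co_\kk$ for some $\alpha\in\co_c$. Since $\fa_0\ne\bar\fa_0$, we have $\alpha\notin\Z$, and therefore
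\[
a^m=\Nm(\alpha)\ge|D|c^2/4 .
\]
Use $\beta(\fa)\ll\Nm\fa^\epsilon$ and \eqref{eq:W} with $A=2\epsilon$. These ideals then contribute
\[
\ll\sum_{x\geq1}(ax^2)^{-1/2-\epsilon}X^{2\epsilon}\ll c^{-1/m+4\epsilon},
\]
which is $O(1)$ for $\epsilon=1/(4m)$.
\end{proof}

This proves Theorem \ref{C}.

\begin{proof}[Proof of Theorem \ref{B}]
Only finitely many characters have bounded conductor, so we may assume that $c$ is large. By Theorem \ref{thm:average}, there is then a $\sigma\in\Gal(\Qb/E)$ with $L'(\frac12,\chi^\sigma)\neq0$.

In case (i) we have $f^\sigma=f$, and the second assertion of Theorem \ref{A} gives $L'(f,\chi,r)\ne0$. In case (ii) the newform $\theta_{\psi\chi^\sigma}=(\theta_{\psi\chi})^\sigma$ has a simple central zero, and the first assertion gives $L'(\psi\chi,r)\neq0$.
\end{proof}

\end{document}
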